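\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\begin{document}

\title[The exact range of a Balian-Low theorem]{The Exact Range of the Balian-Low Theorem for Shift-Invariant Spaces with Additional Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a generator $\phi$ of a shift-invariant space with additional invariance can be localized in time and in frequency. For every dimension $d$, every closed invariance group, and all $1\le p\le\infty$ and $0<q\le\infty$, we find all $a,b\ge0$ for which one can have $(1+|x|)^a\phi\in L^p$ and $(1+|\xi|)^b\widehat\phi\in L^q$. All endpoints are decided. For $p<2$ there is a hyperbolic trade-off between time and frequency. For $p=\infty$ the fastest possible decay is $|x|^{-(d+1)/2}$, and it is attained in the Paley-Wiener space of the cube. On the real line we also compute the least possible value of $\int|x|^s|\phi(x)|^2dx$ for an orthonormal generator.
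\end{abstract}

\maketitle

\section{Introduction and Main Results}

For $\Phi=(\phi_1,\dots,\phi_r)$ in $L^2(\R^d)$, the \emph{shift-invariant space} $V(\Phi)$ is the closed span of the functions $\phi_i(\cdot-k)$, $1\le i\le r$, $k\in\Z^d$. We always assume $V(\Phi)\neq\{0\}$. We call the $\phi_i$ \emph{frame generators} if there are $A,B>0$ with
\begin{equation}\label{frame}
A\|f\|_2^2\le\sum_{i,k}|\langle f,\phi_i(\cdot-k)\rangle|^2\le B\|f\|_2^2\quad\text{for all } f\in V(\Phi),
\end{equation}
and \emph{orthonormal generators} if their shifts are orthonormal. Generators of a Riesz basis are frame generators. The \emph{length} of the space is the least number of functions that generate it, and a space of length one is \emph{principal}. We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)dx$, and $f^\vee$ is the inverse transform.

Let $\Gamma$ be a closed subgroup of $\R^d$ with $\Z^d\subsetneq\Gamma$. Its dual group
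$$\Gamma^*=\{k\in\Z^d:\ k\cdot\gamma\in\Z\text{ for all }\gamma\in\Gamma\}$$
has rank $m=d-\dim\Gamma$. Thus $m=d$ when $\Gamma$ is a lattice, and $m=0$ when $\Gamma=\R^d$. Spaces that are invariant under translation by $\Gamma$ were characterized in \cite{ACHKM10,ACP11}. The basic example is the Paley-Wiener space, generated by $\sinc x=\frac{\sin\pi x}{\pi x}$, which is invariant under all translations.

We say that the $\Gamma$-invariance of $V(\Phi)$ is \emph{nontrivial} if the index $[\Gamma:\Z^d]$ is infinite or does not divide the length of $V(\Phi)$. This is automatic for principal spaces. When the index does divide the length, there are examples with Schwartz generators \cite{TW14}.

Aldroubi, Sun and Wang discovered that additional invariance forces slow decay.

\begin{thm}[{\cite[Theorem 1.2]{ASW11}}]
If the shifts of $\phi\in L^2(\R)$ form a Riesz basis for a $\frac1n\Z$-invariant space, $n\ge2$, then $\int|\phi(x)|^2|x|^{1+\epsilon}dx=\infty$ for all $\epsilon>0$.
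\end{thm}

They also proved that $\phi\notin L^1$ when the space is translation-invariant, and that an integrable $\phi$ cannot satisfy $\widehat\phi(\xi)=O(|\xi|^{-1/2-\epsilon})$. Tessera and Wang \cite{TW14} extended these results to several variables and several generators, with the exponents $d+\epsilon$ in time and $d/2+\epsilon$ in frequency. The sharp power weight in $L^2$ was found by Hardin, Northington and Powell.

\begin{thm}[{\cite[Theorem 1.2]{HNP18}}]
If $\Gamma$ is a lattice and $\Phi$ are frame generators of a nontrivially $\Gamma$-invariant space, then $\int|\phi_i(x)|^2|x|\,dx=\infty$ for some $i$.
\end{thm}

Nitzan, Northington and Powell \cite{Nor19} then weakened the basis assumption, still measuring decay in $L^2$. Other norms behave quite differently. The examples in \cite[Theorem 1.5]{ASW11} have moments of any prescribed order in $L^1$, at the price of poor frequency localization. To our knowledge it was not known whether that price is necessary.

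In this paper we decide exactly when a generator can satisfy
\begin{equation}\label{loc}
(1+|x|)^a\phi\in L^p(\R^d)\qquad\text{and}\qquad(1+|\xi|)^b\,\widehat\phi\in L^q(\R^d).
\end{equation}
Let $1\le p\le\infty$, $0<q\le\infty$ and $b\ge0$. When $m\ge1$, put
$$\beta=\frac bm+\frac1q-\frac12 .$$
With the convention $1/\infty=0$, define the \emph{critical exponent}
\begin{equation}\label{critical}
a_*=\begin{cases}
\dfrac{d+1}2-\dfrac dp&\text{if }p\ge2,\\[8pt]
1-\dfrac1p&\text{if }p<2,\ m=0,\\[8pt]
1-\dfrac1p+\dfrac1{q\beta}\Big(\dfrac1p-\dfrac12\Big)&\text{if }p<2,\ m\ge1,\ \beta>0,\\[8pt]
\infty&\text{if }p<2,\ m\ge1,\ \beta\le0.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $1\le p\le\infty$, $0<q\le\infty$ and $a,b\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some nontrivially $\Gamma$-invariant space has a finite set of frame generators, all satisfying \eqref{loc}.
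\item[(b)] For every $r\ge1$, some $\Gamma$-invariant space has $r$ orthonormal generators, all satisfying \eqref{loc}.
\item[(c)] Either $a<a_*$, or $p=\infty$ and $a=a_*$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item[(i)] The case $p=2$ gives the two theorems quoted above. The case $p=1$, $m=0$ gives the non-integrability theorem of \cite{ASW11}. The case $p=1$, $q=\infty$, $b>d/2$ gives the frequency obstruction of \cite{ASW11,TW14} for integrable generators. In the last two cases $a_*=0$.
\item[(ii)] Let $d=1$, $\Gamma=\frac1n\Z$ and $q<\infty$. The integrals $\int|\phi|(1+|x|)^\gamma dx$ and $\int|\widehat\phi|^q(1+|\xi|)^\delta d\xi$ can both be finite if and only if
$$\gamma\,(1+\delta-q/2)<1/2 .$$
So the sufficient condition in \cite[Theorem 1.5]{ASW11} is necessary, including its strict inequality.
\item[(iii)] For a lattice $\Gamma$ in $\R^d$ and a single generator, the case $p=1$, $q=2$ has the classical Balian-Low form:
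$$\Big(\int|x|^\gamma|\phi(x)|\,dx\Big)\Big(\int|\xi|^\delta|\widehat\phi(\xi)|^2d\xi\Big)=\infty\quad\text{if }\gamma,\delta>0,\ \gamma\delta\ge\frac d2 .$$
\end{enumerate}
\end{remark}

\subsection{Balian-Low type inequalities}
The obstruction in Theorem \ref{main} comes from a lower bound that holds at every scale.

\begin{theorem}\label{tail}
Let $\Phi$ be frame generators of a nontrivially $\Gamma$-invariant space, and suppose $a_*<\infty$. If $p<2$ and $m\ge1$, assume also that $(1+|\xi|)^b\widehat\phi_i\in L^q$ for all $i$. Then there is $c>0$ such that, for all $R\ge1$,
\begin{equation}\label{tail1}
\sum_{i=1}^r\big\||x|^{a_*}\phi_i\big\|_{L^p(|x|>R)}\ge c .
\end{equation}
For $p\le2$ one has the stronger bound
\begin{equation}\label{tail2}
\sum_{i=1}^r\|\phi_i\|_{L^p(|x|>R)}\ge cR^{-a_*}.
\end{equation}
\end{theorem}

For $p=2$ this identifies all admissible monotone weights.

\begin{corollary}\label{weights}
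Let $w:[0,\infty)\to[0,\infty)$ be nondecreasing. Some nontrivially $\Gamma$-invariant space has frame generators with $\sum_i\int|\phi_i(x)|^2w(|x|)dx<\infty$ if and only if $\int_1^\infty w(t)t^{-2}dt<\infty$.
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item[(i)] The weight $|x|$ of \cite{HNP18} can therefore be lowered to $|x|/\log(2+|x|)$, but not to $|x|/\log^{1+\epsilon}(2+|x|)$.
\item[(ii)] The bound \eqref{tail2} with $p=2$ has two precedents. Kolountzakis and Wolff \cite{KW99} proved such a bound for Fourier transforms of indicator functions. Nitzan and Olsen \cite{NO13} proved a tail form of the Balian-Low theorem for Gabor bases. From these works we borrow the estimate of small translates and the idea of smoothing at one fixed scale. The rank function in our proof is the one used in \cite{TW14,HNP18}.
\end{enumerate}
\end{remark}

On the real line, the moments below the critical order obey an uncertainty inequality whose best constant can be computed.

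\begin{theorem}\label{constant}
Let $n\ge2$ and $0<s<1$. As $\phi$ ranges over the orthonormal generators of principal $\frac1n\Z$-invariant subspaces of $L^2(\R)$,
\begin{equation}\label{best}
\inf_\phi\int_\R|x|^s|\phi(x)|^2dx=M_n(s):=\frac1n\sum_{l\in\Z}\Big|\frac ln\Big|^s\sinc^2\Big(\frac ln\Big).
\end{equation}
Among orthonormal generators of principal translation-invariant spaces, $\sinc$ has the least moment of order $s$.
\end{theorem}

\begin{remark}
For example, $M_2(s)=\pi^{-2}(2^{2-s}-1)\zeta(2-s)$. For every $n\ge2$ the sequence $\sin^2(\pi l/n)$ has mean $1/2$, so $(1-s)M_n(s)\to\pi^{-2}$ as $s\uparrow1$.
\end{remark}

\subsection{Optimality of the critical exponent}
Two constructions show that $a_*$ is exact. The first covers $p\ge2$. The usual generator $\prod_t\sinc x_t$ of the Paley-Wiener space of the cube decays only like $1/|x|$ along the axes. A suitable phase improves this to the rate of the Fourier transform of a ball.

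\begin{theorem}\label{pointwise}
For every $d\ge1$ there is a function $\phi$ such that $|\widehat\phi|$ is the indicator function of $(0,1)^d$ and
$$|\phi(x)|\le C(1+|x|)^{-(d+1)/2},\qquad x\in\R^d.$$
In particular, $\phi$ is an orthonormal generator of a translation-invariant space.
\end{theorem}

The second construction covers $p<2$. It develops the idea of \cite{ASW11} of spreading the pieces of $\widehat\phi$ near the boundary of a cell over many frequencies.

\begin{theorem}\label{spread}
Let $m\ge1$, $1\le p<2$, $0<q\le\infty$, $b\ge0$ and $0\le a<a_*$. For every $r\ge1$ there is a $\Gamma$-invariant space with $r$ orthonormal generators, all satisfying \eqref{loc}.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item[(i)] Tessera and Wang conjectured that the correct exponents in their time and frequency theorems do not depend on the dimension \cite[after Theorem 1.3]{TW14}. For time this was confirmed in \cite{HNP18}. For frequency it is false: when $\Gamma$ is a lattice, Theorem \ref{spread} gives an integrable orthonormal generator with $\widehat\phi(\xi)=O(|\xi|^{-d/2})$. Their exponent $d/2$ is thus sharp in every dimension.
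\item[(ii)] We do not treat $p<1$, and we have not determined the best constant in \eqref{best} for general $\Gamma$ when $d\ge2$.
\end{enumerate}
\end{remark}

\section{Proofs}

Below, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on the scale parameters. We write $1/p'=1-1/p$ and $\sigma=1/p-1/2$.

\subsection{Proof of Theorem \ref{tail}}
Put $\T f(\xi)=(\widehat f(\xi+k))_{k\in\Z^d}$, and let $J(\xi)\subset\ell^2(\Z^d)$ be the span of $\T\phi_1(\xi),\dots,\T\phi_r(\xi)$. We recall the following standard facts.

\begin{proposition}[\cite{BDR94,RS95,Bow00}]\label{fibers}\
\begin{enumerate}
\item[(i)] A function $f\in L^2$ lies in $V(\Phi)$ if and only if $\T f(\xi)\in J(\xi)$ for a.e.\ $\xi$. The length of $V(\Phi)$ is the essential supremum of $\dim J(\xi)$.
\item[(ii)] The inequalities \eqref{frame} hold if and only if, for a.e.\ $\xi$, the vectors $\T\phi_i(\xi)$ form a frame for $J(\xi)$ with bounds $A,B$. The generators are orthonormal if and only if these vectors are orthonormal for a.e.\ $\xi$.
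\end{enumerate}
\end{proposition}

Let $U_\gamma$ be the diagonal operator on $\ell^2(\Z^d)$ with entries $e(-\gamma\cdot k)$. Then
\begin{equation}\label{shift}
\T[f(\cdot-\gamma)](\xi)=e(-\gamma\cdot\xi)\,U_\gamma\T f(\xi).
\end{equation}
Fix a measurable fundamental domain $X$ for $\Gamma^*$ in $\R^d$, and put $\tau f(\xi)=(\widehat f(\xi+k))_{k\in\Gamma^*}$. Define
$$F(\xi):\C^r\to\ell^2(\Gamma^*),\qquad F(\xi)z=\sum_iz_i\,\tau\phi_i(\xi).$$
The rank $\rho(\xi)$ of $F(\xi)$ is a $\Gamma^*$-periodic function. The next lemma is essentially contained in \cite{ACP11,TW14}; we include the short proof.

\begin{lemma}\label{rank}
Let $\Phi$ be frame generators of a nontrivially $\Gamma$-invariant space. For a.e.\ $\xi$, the nonzero singular values of $F(\xi)$ lie in $[\sqrt A,\sqrt B]$, and
\begin{equation}\label{ranksum}
\dim J(\xi)=\sum_{l\in\Z^d/\Gamma^*}\rho(\xi+l).
\end{equation}
The function $\rho$ is integrable on $X$ and is not a.e.\ constant.
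\end{lemma}

\begin{proof}
Apply \eqref{shift} and Proposition \ref{fibers} to a countable dense subset of $\Gamma$. By strong continuity, for a.e.\ $\xi$ we have $U_\gamma J(\xi)\subset J(\xi)$ for all $\gamma\in\Gamma$. The average of $e(\gamma\cdot l)U_\gamma$ over the compact group $\Gamma/\Z^d$ is the coordinate projection $P_l$ onto $\ell^2(l+\Gamma^*)$. Hence $J(\xi)$ is the orthogonal sum of the spaces $P_lJ(\xi)$. This gives \eqref{ranksum}, and so $\int_X\rho\le r$.

The range of $F(\xi)$ is $P_0J(\xi)\subset J(\xi)$. For $v$ in this range, $\langle v,\tau\phi_i(\xi)\rangle=\langle v,\T\phi_i(\xi)\rangle$. Therefore $A\|v\|^2\le\|F(\xi)^*v\|^2\le B\|v\|^2$, which proves the claim on singular values.

Finally, suppose $\rho=\rho_0$ a.e. Then $\rho_0\ge1$, and by \eqref{ranksum} the length equals $\rho_0[\Z^d:\Gamma^*]=\rho_0[\Gamma:\Z^d]$. This contradicts nontriviality.
\end{proof}

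The key step is the following alternative. On a set of measure about $1/R$, either the tail of $\Phi$ beyond $R$ is large on a given set of frequencies, or $\widehat\Phi$ is large outside that set.

\begin{lemma}\label{jump}
Under the hypotheses of Lemma \ref{rank} there is $\kappa>0$ with the following property. For every $R\ge1$ there are a set $S\subset X$ with $|S|=\kappa/R$ and functions $\psi_i$ with $|\psi_i|\le2|\phi_i|\mathbf 1_{\{|x|>R\}}$ such that
\begin{equation}\label{alternative}
\sum_i\|\tau\psi_i(\xi)\|_{\ell^2(T)}+\sum_i\|\tau\phi_i(\xi)\|_{\ell^2(\Gamma^*\setminus T)}\ge\frac{\sqrt A}2
\end{equation}
for all $\xi\in S$ and all $T\subset\Gamma^*$.
\end{lemma}

\begin{proof}
The function $\omega(h)=\int_X|\rho(\xi+h)-\rho(\xi)|d\xi$ is subadditive. Since $\rho$ is not constant, there is $y$ with $\omega(y)>0$. Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Set
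$$C_1=\max\big(1,\ 2r|y|\,\|\nabla\widehat\chi\|_1\sqrt{B/A}\big),\qquad h=y/\lceil C_1R\rceil .$$
Subadditivity gives $\omega(h)\ge\omega(y)/(2C_1R)$. The function $\rho-\rho(\cdot+h)$ has integral zero over $X$ and is at most $r$. So it is positive on a subset of $X$ of measure at least $\kappa/R$, where $\kappa=\omega(y)/(4rC_1)$. Let $S$ be a part of this subset of measure exactly $\kappa/R$. We discard null sets from $S$ as needed.

Write $(1-e(-h\cdot x))\phi_i=\mu\phi_i+\psi_i$, where $\mu(x)=(1-e(-h\cdot x))\chi(x/R)$. Then $\psi_i$ has the stated bound, and
\begin{equation}\label{split}
\tau\phi_i(\xi)-\tau\phi_i(\xi+h)=\tau(\mu\phi_i)(\xi)+\tau\psi_i(\xi).
\end{equation}
We have $\widehat\mu(\xi)=R^d\big(\widehat\chi(R\xi)-\widehat\chi(R\xi+Rh)\big)$, so $\|\widehat\mu\|_1\le R|h|\,\|\nabla\widehat\chi\|_1$. Also $\|\tau\phi_i\|_{\ell^2}\le\sqrt B$ a.e. Minkowski's inequality applied to $\widehat\mu*\widehat\phi_i$ now yields
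\begin{equation}\label{smooth}
\|\tau(\mu\phi_i)(\xi)\|_{\ell^2}\le\|\widehat\mu\|_1\sqrt B\le\frac{\sqrt A}{2r}\quad\text{a.e.}
\end{equation}

Let $\xi\in S$. The subspaces $\ker F(\xi+h)$ and $(\ker F(\xi))^\perp$ of $\C^r$ have dimensions $r-\rho(\xi+h)$ and $\rho(\xi)$, whose sum exceeds $r$. So they contain a common unit vector $z$. The vector $v=F(\xi)z$ has norm at least $\sqrt A$, and it equals $F(\xi)z-F(\xi+h)z$. By \eqref{split} and \eqref{smooth},
$$\|v\|_{\ell^2(T)}\le\frac{\sqrt A}2+\sum_i\|\tau\psi_i(\xi)\|_{\ell^2(T)} .$$
Moreover $\|v\|_{\ell^2(\Gamma^*\setminus T)}\le\sum_i\|\tau\phi_i(\xi)\|_{\ell^2(\Gamma^*\setminus T)}$. Adding these two bounds proves \eqref{alternative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Fix $R\ge1$ and take $S$ and $\psi_i$ from Lemma \ref{jump}. Since $a_*\ge0$, \eqref{tail2} implies \eqref{tail1}.

\emph{Case $p\ge2$.} Take $T=\Gamma^*$ in \eqref{alternative}, and take the $L^2(S)$ norm. By Plancherel's theorem,
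$$\frac{\sqrt A}2\Big(\frac\kappa R\Big)^{1/2}\le\sum_i\|\psi_i\|_2\le2\sum_i\|\phi_i\|_{L^2(|x|>R)}.$$
This is \eqref{tail2} for $p=2$. For $p>2$ put $1/s=1/2-1/p$. Then $a_*=1/2+d/s$, so $\||x|^{-a_*}\|_{L^s(|x|>R)}=CR^{-1/2}$. H\"older's inequality gives \eqref{tail1}.

\emph{Case $p<2$.} Let $\Theta=\sum_i\|\phi_i\|_{L^p(|x|>R)}$, which we may assume finite. The Hausdorff-Young inequality gives $\|\widehat\psi_i\|_{p'}\le2\Theta$. By Chebyshev's inequality, outside a subset of $X$ of measure at most $|S|/4$ we have
\begin{equation}\label{goodtime}
\|\tau\psi_i(\xi)\|_{\ell^{p'}}\le CR^{1/p'}\Theta,\qquad1\le i\le r.
\end{equation}
If $m=0$, then $\Gamma^*=\{0\}$. In this case \eqref{alternative} with $T=\{0\}$ and \eqref{goodtime} give $\Theta\ge cR^{-1/p'}$, as required.

Let $m\ge1$, so that $\beta>0$. By the frequency hypothesis and Chebyshev's inequality, we can choose $\xi\in S$ that satisfies both \eqref{goodtime} and
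\begin{equation}\label{goodfreq}
\Big\|\big((1+|\xi+k|)^b\,\widehat\phi_i(\xi+k)\big)_{k\in\Gamma^*}\Big\|_{\ell^q}\le CR^{1/q},\qquad1\le i\le r.
\end{equation}
At most $Ct^m$ points $k\in\Gamma^*$ satisfy $1+|\xi+k|\le t$, uniformly in $\xi$. Hence, among any $l$ points of $\Gamma^*$, at least half satisfy $1+|\xi+k|\ge cl^{1/m}$. Apply this to the positions of the $l$ entries of $\tau\phi_i(\xi)$ of largest modulus. By \eqref{goodfreq}, the $l$-th largest modulus is at most
$$CR^{1/q}l^{-b/m-1/q}=CR^{1/q}l^{-1/2-\beta}.$$
Let $T$ be the union over $i$ of the positions of the $N$ largest entries. Then $\#T\le rN$, and
$$\sum_i\|\tau\phi_i(\xi)\|_{\ell^2(\Gamma^*\setminus T)}\le CR^{1/q}N^{-\beta}.$$
We can choose an integer $1\le N\le CR^{1/(q\beta)}$ for which the right side is at most $\sqrt A/4$. Now \eqref{alternative}, H\"older's inequality on $T$, and \eqref{goodtime} give
$$\frac{\sqrt A}4\le(rN)^{\sigma}\sum_i\|\tau\psi_i(\xi)\|_{\ell^{p'}}\le CR^{\sigma/(q\beta)+1/p'}\,\Theta=CR^{a_*}\Theta.$$
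This is \eqref{tail2}.
\end{proof}

\subsection{Proof of Theorem \ref{constant}}
All our examples are $\Gamma$-invariant for the following reason.

\begin{lemma}\label{support}
Let $\Omega$ be a translate of $(0,1)^d$. If every $\widehat\phi_i$ vanishes a.e.\ outside $\Omega+\Gamma^*$, then $V(\Phi)$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
For a.e.\ $\xi$, the vectors in $J(\xi)$ are supported in a single coset of $\Gamma^*$. For $\gamma\in\Gamma$, the operator $U_\gamma$ acts on such vectors as a scalar. Now use \eqref{shift} and Proposition \ref{fibers}.
\end{proof}

We also need the rearrangement inequality on the circle.

\begin{proposition}[\cite{BT76,FL76}]\label{rearrangement}
Let $K\ge0$ be a bounded even function on $\R/n\Z$ that is nonincreasing on $[0,n/2]$. Among sets $E\subset\R/n\Z$ of given measure, $\int_E\int_EK(\xi-\eta)\,d\xi\,d\eta$ is largest when $E$ is an arc.
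\end{proposition}

\begin{proof}[Proof of Theorem \ref{constant}]
Here $\Gamma^*=n\Z$. By Lemma \ref{rank} with $A=B=1$, we have $\|\tau\phi\|_{\ell^2}=\rho=\mathbf 1_E$ for a set $E\subset\R/n\Z$. By \eqref{ranksum}, $|E|=1$. Plancherel's theorem and the triangle inequality give
\begin{align*}
\int_\R|1-e(-hx)|^2|\phi(x)|^2dx&=\int_0^n\|\tau\phi(\xi+h)-\tau\phi(\xi)\|_{\ell^2}^2\,d\xi\\
&\ge\omega_E(h):=\int_0^n|\mathbf 1_E(\xi+h)-\mathbf 1_E(\xi)|^2d\xi .
\end{align*}
By scaling, $|x|^s=c_s\int_\R|1-e(-hx)|^2|h|^{-1-s}dh$ for a constant $c_s>0$. Therefore
$$\int_\R|x|^s|\phi(x)|^2dx\ge c_s\int_{-n/2}^{n/2}\omega_E(h)K(h)\,dh,\qquad K(h)=\sum_{k\in\Z}|h+nk|^{-1-s}.$$
The function $K$ is convex on $(0,n)$ and symmetric about $n/2$, so it is nonincreasing on $(0,n/2]$. Also $\omega_E(h)=2-2|E\cap(E-h)|$. Apply Proposition \ref{rearrangement} to $\min(K,t)$ and let $t\to\infty$. It follows that the last integral does not increase when $E$ is replaced by $E_0=[-1/2,1/2]+n\Z$. Since
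$$\mathbf 1_{E_0}(\xi)=\frac1n\sum_l\sinc(l/n)\,e(-l\xi/n),$$
Parseval's identity gives $\omega_{E_0}(h)=\frac1n\sum_l\sinc^2(l/n)\,|1-e(-hl/n)|^2$. Hence $c_s\int_{-n/2}^{n/2}\omega_{E_0}K=M_n(s)$, which proves the lower bound.

For the upper bound, let $0<\epsilon<1/(2n)$ and $g=(2\epsilon)^{-1/2}\mathbf 1_{[-\epsilon,\epsilon]}$, and put
$$\phi=n^{-1/2}\sum_l\sinc(l/n)\,g(\cdot-l/n).$$
Then $\widehat\phi=\sqrt n\,\mathbf 1_{E_0}\widehat g$. The $\frac1n\Z$-shifts of $g$ are orthonormal, so $\sum_k|\widehat g(\xi+nk)|^2=1/n$ a.e. Consequently $\sum_k|\widehat\phi(\xi+k)|^2=1$ a.e. By Proposition \ref{fibers} and Lemma \ref{support}, $\phi$ is an orthonormal generator of a $\frac1n\Z$-invariant space. The terms defining $\phi$ have disjoint supports, and $|x|^s\le|l/n|^s+\epsilon^s$ on the $l$-th support. Thus $\int|x|^s|\phi|^2\le M_n(s)+\epsilon^s$, and \eqref{best} follows.

A translation-invariant space is $\frac1n\Z$-invariant for all $n$. By Fatou's lemma, $\liminf_{n\to\infty}M_n(s)\ge\int|x|^s\sinc^2x\,dx$. This proves the last assertion.
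\end{proof}

\subsection{Proof of Theorem \ref{pointwise}}
We build the phase of $\widehat\phi$ from one sign for each cube of a Whitney decomposition. To avoid the logarithmic loss that comes with random signs, we choose them by the method of Spencer \cite{Spe85}. We use the following form of it, due to Lovett and Meka.

\begin{proposition}[{\cite[Main Partial Coloring Lemma]{LM15}}]\label{LM}
Let $y\in[-1,1]^n$. Let finitely many vectors $z_k\in\R^n$ and numbers $c_k\ge0$ be given, with $\sum_k\exp(-c_k^2/16)\le n/16$. Then there is $y'\in[-1,1]^n$, with at least $n/2$ coordinates equal to $\pm1$, such that $|\langle y'-y,z_k\rangle|\le c_k\|z_k\|_2$ for all $k$.
\end{proposition}

In \cite{LM15} the coordinates are within an arbitrary $\delta>0$ of $\pm1$. The version above follows by compactness.

\begin{lemma}\label{signs}
Let $1\le n\le N$. Let $(t_k)$ be a countable family of numbers $t_k\ge1$ with $\#\{k:t_k\le t\}\le Nt^d$ for all $t\ge1$. If $z_k\in\C^n$ and $\|z_k\|_\infty\le1/t_k$, then there are signs $\epsilon_l=\pm1$ such that
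$$\Big|\sum_{l=1}^n\epsilon_lz_k(l)\Big|\le C\sqrt N\quad\text{for all }k,$$
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Separating real and imaginary parts and doubling $N$, we may assume that the $z_k$ are real. If $t_k>n$, the sum is at most $1$ for any signs. So only finitely many $k$ matter. The counting hypothesis gives $\sum_k\exp(-t_k^2/32)\le C_2N$, with $C_2=C_2(d)\ge1$.

Start from $y=0$. Suppose the current $y$ has $n'\ge1$ coordinates in $(-1,1)$. Put $\lambda=(32\log(16C_2N/n'))^{1/2}\ge1$ and $c_k=\lambda t_k$. Since $\lambda^2t_k^2\ge(\lambda^2+t_k^2)/2$,
$$\sum_k\exp(-c_k^2/16)\le C_2N\exp(-\lambda^2/32)=n'/16.$$
Apply Proposition \ref{LM} to these $n'$ coordinates and leave the others fixed. Each $\langle y,z_k\rangle$ changes by at most $\lambda\sqrt{n'}\le C(Nn')^{1/4}$, and $n'$ is at least halved. The process therefore ends at a vector of signs, and the changes add up to at most $C\sqrt N$.
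\end{proof}

\begin{lemma}\label{slab}
Let $R,C_0\ge1$ and $n\le C_0R^{d-1}$. Suppose that $g_1,\dots,g_n\in C_c^\infty(\R^d)$ are supported in one axis-parallel box with sides $1,\dots,1,C_0/R$, and that
$$|g_l^\vee(x)|\le C_0R^{-d}(1+|x|/R)^{-d-2}.$$
Then there are signs for which $G=\sum_l\epsilon_lg_l$ satisfies
$$|G^\vee(x)|\le CR^{-(d+1)/2}(1+|x|/R)^{-d-1},$$
where $C$ depends only on $d$ and $C_0$.
\end{lemma}

\begin{proof}
After a translation and a permutation of coordinates, the box is $[0,1]^{d-1}\times[0,C_0/R]$. Let $\Delta$ be the diagonal matrix with entries $\frac12,\dots,\frac12,\frac R{2C_0}$. For $k\in\Z^d$ put
$$t_k=1+|\Delta k|/R,\qquad z_k(l)=C_0^{-1}R^d\,t_k^{d+1}g_l^\vee(\Delta k).$$
Then $\|z_k\|_\infty\le1/t_k$ and $\#\{k:t_k\le t\}\le CR^{d-1}t^d$. Lemma \ref{signs}, with $N=CR^{d-1}$, gives signs such that
$$|G^\vee(\Delta k)|\le CR^{-(d+1)/2}t_k^{-d-1},\qquad k\in\Z^d.$$
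The Fourier transform of $y\mapsto G^\vee(\Delta y)$ is supported in $[0,1/2]^d$. Choose $\eta$ with $\widehat\eta\in C_c^\infty((-1/4,3/4)^d)$ and $\widehat\eta=1$ on $[0,1/2]^d$. By the sampling formula,
$$G^\vee(\Delta y)=\sum_kG^\vee(\Delta k)\,\eta(y-k).$$
Since $1+|\Delta y|/R\le t_k(1+|y-k|)$ and $\eta$ is a Schwartz function, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Let $I=(0,1)^d$. Take a Whitney decomposition of $I$ \cite[Chapter VI, \S1]{Ste70}. Thus $I$ is a union of closed dyadic cubes $Q$ with disjoint interiors and
$$\diam Q\le\operatorname{dist}(Q,\partial I)\le4\diam Q.$$
Let $Q^*$ be the concentric cube enlarged by the factor $9/8$. Then $Q^*\subset I$, and the distance from any point of $Q^*$ to $\partial I$ is comparable to $\diam Q$. So each $Q^*$ meets only boundedly many other enlarged cubes, all of comparable size. Assign to $Q$ a face of $I$ nearest to it. Then all points of $Q^*$ are within $6\diam Q$ of that face.

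Group the cubes $Q=2^{-j}(k+[0,1]^d)$ according to $j$, the assigned face, and $k$ modulo $2$. List the resulting batches as $\mathcal B_1,\mathcal B_2,\dots$. For each $j$ there are at most $2^{d+1}d$ batches, and each has at most $C2^{j(d-1)}$ cubes. Within a batch, the cubes $Q^*$ are pairwise disjoint and lie in one box with sides $1,\dots,1,C2^{-j}$.

Fix a real smooth function $\psi_Q$ that is supported in $Q^*$, equals $1$ on $Q$, and satisfies $|\partial^\alpha\psi_Q|\le C_\alpha(\diam Q)^{-|\alpha|}$. Put
$$\mu_Q=\frac{1+e(\psi_Q/2)}2,\qquad\nu_Q=\frac{1-e(\psi_Q/2)}2 .$$
Then $|\mu_Q\pm\nu_Q|=1$ and $|\mu_Q|\le1$. On $Q$ we have $\mu_Q=0$. Outside $Q^*$ we have $\mu_Q=1$ and $\nu_Q=0$. Given signs $\epsilon_Q$, define on $I$ the locally finite products
$$u_N=\prod_{Q\in\mathcal B_1\cup\dots\cup\mathcal B_N}(\mu_Q+\epsilon_Q\nu_Q)\prod_{Q\in\mathcal B_{N+1}\cup\mathcal B_{N+2}\cup\cdots}\mu_Q,\qquad N\ge0,$$
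and set $u_N=0$ outside $I$. Since the cubes cover $I$, we have $u_0=0$. Moreover $|u_N|\le1$, and $u_N$ converges pointwise to a function $u$ with $|u|=\mathbf 1_I$.

We choose the signs one batch at a time. The enlarged cubes of $\mathcal B_N$ are disjoint, so
$$u_N-u_{N-1}=\sum_{Q\in\mathcal B_N}\epsilon_Qg_Q,$$
where
$$g_Q=\nu_Q\prod_{Q'\in\mathcal B_1\cup\dots\cup\mathcal B_{N-1}}(\mu_{Q'}+\epsilon_{Q'}\nu_{Q'})\prod_{Q'\in\mathcal B_{N+1}\cup\cdots}\mu_{Q'} .$$
The functions $g_Q$ depend only on signs from earlier batches. Let $2^{-j}$ be the side of the cubes in $\mathcal B_N$. Then $g_Q$ is supported in $Q^*$. On $Q^*$ only boundedly many factors differ from $1$, and they belong to cubes of comparable size. Hence $|\partial^\alpha g_Q|\le C_\alpha2^{j|\alpha|}$, whatever the earlier signs are. Integration by parts gives
$$|g_Q^\vee(x)|\le C2^{-jd}(1+2^{-j}|x|)^{-d-2}.$$
By Lemma \ref{slab} with $R=2^j$, the signs in $\mathcal B_N$ can be chosen so that
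$$|(u_N-u_{N-1})^\vee(x)|\le C2^{-j(d+1)/2}(1+2^{-j}|x|)^{-d-1}.$$

Let $\phi=u^\vee$. By dominated convergence $u_N^\vee\to\phi$ pointwise. Summing over the batches, and splitting the sum at $2^j=1+|x|$, we obtain
$$|\phi(x)|\le C\sum_{j\ge0}2^{-j(d+1)/2}(1+2^{-j}|x|)^{-d-1}\le C(1+|x|)^{-(d+1)/2}.$$
Orthonormality and translation invariance follow from Proposition \ref{fibers} and Lemma \ref{support}.
\end{proof}

\subsection{Proof of Theorem \ref{spread}}
Since $a<a_*$, we can fix $\theta\ge0$ such that
\begin{equation}\label{theta}
a-\frac1{p'}<\theta\sigma,\qquad\text{and}\qquad
\begin{cases}\theta\beta<1/q&\text{if }q<\infty,\\ \theta\beta\le0&\text{if }q=\infty.\end{cases}
\end{equation}
Indeed, if $\beta\le0$ we take $\theta$ large. If $\beta>0$ we take $\theta$ slightly below $1/(q\beta)$ when $q<\infty$, and $\theta=0$ when $q=\infty$.

Fix a real $g\in C_c^\infty((-1,1))$ with $\sum_{l\in\Z}g(\cdot-l)^2=1$. For $l\in\Z$, let
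$$h_l(u)=g\Big(\log_2\frac u{1-u}-l\Big),\qquad0<u<1,$$
and $h_l=0$ elsewhere. Then $h_l$ is supported in an interval of length at most $C2^{-|l|}$, and its $n$-th derivative is at most $C_n2^{n|l|}$ in modulus. For $j\in\Z^d$ put
$$H_j(\xi)=\prod_{t=1}^dh_{j_t}(\xi_t),\qquad\|j\|=\max_t|j_t|,\qquad L_j=\lceil2^{\theta\|j\|/m}\rceil .$$
Thus $\sum_jH_j^2=\mathbf 1_I$ with $I=(0,1)^d$, and the support of $H_j$ has measure at most $C2^{-\|j\|}$.

Let $w_1,\dots,w_m$ be a basis of $\Gamma^*$, and let $D=2^dr$. Label the pairs $(i,\ j\bmod2)$, where $1\le i\le r$, bijectively by the numbers $\nu(i,j)\in\{0,\dots,D-1\}$. Let $K_L(u)=\sum_{|l|<L}(1-|l|/L)e(lu)$ be the Fej\'er kernel. Define
$$P_{i,j}(x)=c_j\,e\big(\nu(i,j)\,w_1\cdot x\big)\prod_{t=1}^mK_{L_j}(Dw_t\cdot x)=\sum_{k\in\Gamma^*}v_{i,j}(k)\,e(k\cdot x),$$
where $c_j>0$ is chosen so that $\|v_{i,j}\|_{\ell^2}=1$.

On $[0,1]$ we have $\|K_L\|_2^2\ge2L/3$, $\|K_L\|_1=1$ and $\|K_L\|_\infty=L$. The map $x\mapsto(Dw_t\cdot x)_{t}$ is a surjective homomorphism from $\R^d/\Z^d$ onto $\R^m/\Z^m$, so it preserves Haar measure. It follows that
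\begin{equation}\label{poly}
\|v_{i,j}\|_{\ell^\infty}=c_j\le CL_j^{-m/2},\qquad\|P_{i,j}\|_{L^p([0,1]^d)}\le CL_j^{-m\sigma}.
\end{equation}
The support of $v_{i,j}$ has at most $(2L_j)^m$ points, all with $|k|\le CL_j$. Our generators are
\begin{equation}\label{generators}
\phi_i=\sum_{j\in\Z^d}H_j^\vee P_{i,j},\qquad1\le i\le r .
\end{equation}

\begin{lemma}\label{ortho}
The terms $H_j^\vee P_{i,j}$ have disjointly supported Fourier transforms. The $\phi_i$ are orthonormal generators of a $\Gamma$-invariant space.
\end{lemma}

\begin{proof}
For $\xi\in I$ and $k\in\Z^d$, the Fourier transform of $H_j^\vee P_{i,j}$ at $\xi+k$ is $H_j(\xi)v_{i,j}(k)$, where $v_{i,j}=0$ outside $\Gamma^*$. Fix $\xi\in I$. Any two indices $j$ with $H_j(\xi)\ne0$ differ by at most $1$ in each coordinate, so distinct ones are distinct modulo $2$. The corresponding pairs $(i,j)$ therefore have distinct labels. On the support of $v_{i,j}$, the $w_1$-coordinate of $k$ is congruent to $\nu(i,j)$ modulo $D$. Hence these vectors $v_{i,j}$ have disjoint supports.

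Since $\sum_jH_j(\xi)^2=1$, the series \eqref{generators} converges in $L^2$, and the vectors $\T\phi_i(\xi)=\sum_jH_j(\xi)v_{i,j}$ are orthonormal. Now apply Proposition \ref{fibers} and Lemma \ref{support}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
By Lemma \ref{ortho}, it remains to check \eqref{loc}. We have
$$1+|x|\le2^{\|j\|}\prod_t(1+2^{-|j_t|}|x_t|).$$
Together with the derivative bounds for $h_l$, this gives
$$(1+|x|)^a|H_j^\vee(x)|\le C2^{a\|j\|}W_j(x),\qquad W_j(x)=\prod_t2^{-|j_t|}(1+2^{-|j_t|}|x_t|)^{-2}.$$
The function $W_j$ varies by at most a fixed factor on each unit cube, and $\|W_j\|_p\le C2^{-\|j\|/p'}$. Since $P_{i,j}$ is $\Z^d$-periodic, \eqref{poly} yields
$$\big\|(1+|x|)^aH_j^\vee P_{i,j}\big\|_p\le C2^{\|j\|(a-1/p'-\theta\sigma)}.$$
By \eqref{theta} this is summable over $j\in\Z^d$. So $(1+|x|)^a\phi_i\in L^p$.

The Fourier transform of $H_j^\vee P_{i,j}$ is bounded by $CL_j^{-m/2}$. It is supported in a set of measure at most $CL_j^m2^{-\|j\|}$, on which $1+|\xi|\le CL_j$. Therefore
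$$\big\|(1+|\xi|)^b(H_j^\vee P_{i,j})^\wedge\big\|_q\le CL_j^{m\beta}2^{-\|j\|/q}\le C2^{\|j\|(\theta\beta-1/q)}.$$
By \eqref{theta}, these numbers form a sequence in $\ell^q(\Z^d)$. The supports are disjoint, so $(1+|\xi|)^b\widehat\phi_i\in L^q$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{weights}}

\begin{proof}[Proof of Theorem \ref{main}]
Taking $r=1$ shows that (b) implies (a).

Assume (a), and suppose that (c) fails. Then $a_*<\infty$. Either $p<\infty$ and $a\ge a_*$, or $p=\infty$ and $a>a_*$. In both cases the left side of \eqref{tail1} tends to zero as $R\to\infty$. This contradicts Theorem \ref{tail}.

Assume (c). If $p<2$ and $m\ge1$, then (b) is Theorem \ref{spread}. If $p\ge2$, let $\phi$ be the function of Theorem \ref{pointwise}. If $p<2$ and $m=0$, let $\phi(x)=\prod_t\sinc x_t$, and note that $1+|x|\le\prod_t(1+|x_t|)$. In both cases $(1+|x|)^a\phi\in L^p$, and $|\widehat\phi|$ is the indicator function of a unit cube. The functions $\phi_l(x)=e(lx_1)\phi(x)$, $1\le l\le r$, then satisfy \eqref{loc}. They generate mutually orthogonal translation-invariant spaces, and they are orthonormal generators of the sum of these spaces. This proves (b).
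\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
By \eqref{tail2} with $p=2$,
$$\sum_i\int_{|x|>R}|\phi_i(x)|^2dx\ge c\int_R^\infty t^{-2}dt\qquad\text{for all }R\ge1.$$
Each level set $\{t\ge1:w(t)>\lambda\}$ is empty or a half-line. Integrating over $\lambda>0$ gives
$$\sum_i\int|\phi_i(x)|^2w(|x|)\,dx\ge c\int_1^\infty w(t)t^{-2}dt.$$
Conversely, if the last integral is finite, then the generator of Theorem \ref{pointwise} satisfies $\int|\phi(x)|^2w(|x|)dx<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHKM10} A. Aldroubi, C. Cabrelli, C. Heil, K. Kornelson and U. Molter, Invariance of a shift-invariant space, \emph{J. Fourier Anal. Appl.} 16 (2010), 60--75.

\bibitem{ASW11} A. Aldroubi, Q. Sun and H. Wang, Uncertainty principles and Balian-Low type theorems in principal shift-invariant spaces, \emph{Appl. Comput. Harmon. Anal.} 30 (2011), 337--347; arXiv:1008.4296.

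\bibitem{ACP11} M. Anastasio, C. Cabrelli and V. Paternostro, Invariance of a shift-invariant space in several variables, \emph{Complex Anal. Oper. Theory} 5 (2011), 1031--1050.

\bibitem{BT76} A. Baernstein II and B. A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976), 245--268.

\bibitem{BDR94} C. de Boor, R. DeVore and A. Ron, The structure of finitely generated shift-invariant spaces in $L_2(\R^d)$, \emph{J. Funct. Anal.} 119 (1994), 37--78.

\bibitem{Bow00} M. Bownik, The structure of shift-invariant subspaces of $L^2(\R^n)$, \emph{J. Funct. Anal.} 177 (2000), 282--309.

\bibitem{FL76} R. Friedberg and J. M. Luttinger, Rearrangement inequality for periodic functions, \emph{Arch. Rational Mech. Anal.} 61 (1976), 35--44.

\bibitem{HNP18} D. P. Hardin, M. C. Northington V and A. M. Powell, A sharp Balian-Low uncertainty principle for shift-invariant spaces, \emph{Appl. Comput. Harmon. Anal.} 44 (2018), 294--311; arXiv:1510.04855.

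\bibitem{KW99} M. N. Kolountzakis and T. Wolff, On the Steinhaus tiling problem, \emph{Mathematika} 46 (1999), 253--280.

\bibitem{LM15} S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, \emph{SIAM J. Comput.} 44 (2015), 1573--1582; arXiv:1203.5747.

\bibitem{NO13} S. Nitzan and J.-F. Olsen, A quantitative Balian-Low theorem, \emph{J. Fourier Anal. Appl.} 19 (2013), 1078--1092.

\bibitem{Nor19} M. Northington V, Uncertainty principles for Fourier multipliers (joint work with S. Nitzan and A. M. Powell), arXiv:1907.08812.

\bibitem{RS95} A. Ron and Z. Shen, Frames and stable bases for shift-invariant subspaces of $L_2(\R^d)$, \emph{Canad. J. Math.} 47 (1995), 1051--1094.

\bibitem{Spe85} J. Spencer, Six standard deviations suffice, \emph{Trans. Amer. Math. Soc.} 289 (1985), 679--706.

\bibitem{Ste70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

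\bibitem{TW14} R. Tessera and H. Wang, Uncertainty principles in finitely generated shift-invariant spaces with additional invariance, \emph{J. Math. Anal. Appl.} 410 (2014), 134--143. Theorem numbers refer to arXiv:1111.3990.

\end{thebibliography}

\end{document}
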